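\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\hor}{\mathcal{H}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[On Vittone's theorem on the nullity of a submanifold]{On Vittone's non-integrability theorem for the complement of the nullity of a submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete irreducible submanifold of the Euclidean space or the sphere which is not totally geodesic and has constant index of nullity. Vittone proved that every point of $M$ can be reached from every other one by moving perpendicularly to the nullity distribution. We give a short and self-contained proof, which uses no holonomy groups, polar actions or isoparametric submanifolds. In the Euclidean case, we show that a direction normal to one accessible set is a constant direction of the nullity on the whole of $M$.
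\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected immersed submanifold of the Euclidean space or the sphere. Its \emph{nullity subspace} $\nul_p$ at a point $p$ is the kernel of the second fundamental form, and $\dim\nul_p$ is the \emph{index of nullity}. When this index is constant, $\nul$ is tangent to a foliation whose leaves are totally geodesic in the ambient space (see \cite[Ch.~5]{daj}).

The orthogonal complement $\hor:=\nul^{\bot}$ behaves in the opposite way. We call \emph{horizontal} the vectors, vector fields and curves tangent to $\hor$, and \emph{vertical} those tangent to $\nul$. The purpose of this paper is to give an elementary proof of the main theorem of \cite{vit}.

\begin{theor}[Vittone]\label{globalthm}
Suppose that $M$ is complete, irreducible and not totally geodesic, and that its index of nullity is constant. Then there is a horizontal curve between any two given points of $M$.
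\end{theor}

Totally geodesic submanifolds are tacitly excluded in \cite{vit}. They have to be, since $\hor=0$ for a straight line or a great sphere. Our proof does not use irreducibility in the sphere, and in the Euclidean space it only uses that $M$ is not a cylinder (Remark \ref{cylinder}). Completeness of $M$ can be weakened to completeness of the leaves (Remark \ref{leaves}).

Vittone's proof regards $M$ as a bundle over the space of leaves and studies its holonomy group. He obtains a local structure theorem from holonomy tubes in Lorentzian space, and combines it with an Ambrose--Singer theorem to show that the holonomy group acts polarly. He then concludes by the structure theory of isoparametric submanifolds.

Gorodski and Guimar\~aes \cite[Thm.~1.6 and \S2]{gg} found a much shorter argument in positive curvature, which they state for the $\kappa$-nullity of the curvature tensor with $\kappa>0$. The splitting tensor has no real eigenvalues, so the horizontal distribution is bracket generating and the Chow--Rashevskii theorem applies. For $\kappa=0$ their theorem assumes homogeneity. The splitting tensor was also used in \cite[Thm.~3]{cfg} to prove that a complete Euclidean submanifold with integrable $\hor$ is a cylinder. We know of no proof of the general Euclidean case other than the original one.

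We treat both ambient spaces together. At each point $p$ we consider the space $V_p$ of vectors perpendicular to all images of $\hor$ under horizontal flows. By the inverse function theorem, it is enough to show that every $V_p$ is zero. In the sphere this follows from the eigenvalue argument of \cite{gg}, for which we claim no novelty. Our contribution is Lemma \ref{constant}, which settles the Euclidean case in two steps. One differentiation shows that a vector of $V_p$ stays constant along horizontal flows, and a shortest geodesic then carries it to any other point of $M$. Apart from the basic equations of a submanifold, the only results used are the inverse function theorem, the Hopf--Rinow theorem and the first variation of length.

\section{Definitions and basic properties}

\subsection{The nullity foliation}
Let $f:M^n\to Q$ be a smooth isometric immersion of a connected manifold, where $Q$ is either $\rr^m$ or the unit sphere of $\rr^m$. We assume throughout that the index of nullity is constant and that $\hor\neq0$. Tangent and normal spaces of $M$ are regarded as linear subspaces of $\rr^m$, so that vectors at different points can be compared. We write $\nabla$ and $\exp$ for the Levi-Civita connection and the exponential map of $M$, $\alpha$ and $A$ for the second fundamental form and the shape operator in $Q$, and $D$ for the ordinary derivative in $\rr^m$. If $\kappa\in\{0,1\}$ is the curvature of $Q$, then
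\begin{equation}\label{gauss}
D_XY=\nabla_XY+\alpha(X,Y)-\kappa\la X,Y\ra f .
\end{equation}

For vertical fields $S,T$ and any field $Z$, the Codazzi equation gives
$$\alpha(\nabla_ST,Z)=-(\nabla_S\alpha)(T,Z)=-(\nabla_Z\alpha)(T,S)=0.$$
So $\nul$ is autoparallel. Since $\alpha$ vanishes on $\nul$, the leaves are totally geodesic in both $M$ and $Q$. We will use the following standard facts.

\begin{itemize}
\item[(N1)] If $v$ is a vertical vector and $X$ is a horizontal field, then $\nabla_vX$ is horizontal.
\item[(N2)] A geodesic of $M$ with vertical initial velocity stays in a leaf and is a geodesic of $Q$. As $q$ moves in a leaf, the subspace $\nul_q$ (if $\kappa=0$), or $\nul_q\oplus\rr f(q)$ (if $\kappa=1$), is constant in $\rr^m$.
\item[(N3)] Let $G$ be the Gauss map, which sends $q$ to the normal space of $M$ in $Q$ at $q$. Then $\ker dG=\nul$. In particular, $G$ is constant on each leaf.
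\end{itemize}
The first two restate what we have just shown. The third holds because, for a normal field $\eta$, the component of $D_v\eta$ perpendicular to the normal space is $-A_\eta v$.

\subsection{Horizontal flows}
The construction in this subsection is due to Sussmann \cite{sus}, although we will not need his orbit theorem.

Let $\XX$ be the space of horizontal vector fields with compact support. Every horizontal vector is a value of such a field. Let $\Gamma$ be the group of diffeomorphisms of $M$ generated by the flows $\phi^X_t$ with $X\in\XX$. Two points in the same $\Gamma$-orbit are joined by a piecewise smooth horizontal curve, which becomes smooth if it is parametrized so as to stop at the corners. For $p\in M$ set
$$V_p:=\{\xi\in T_pM:\ \xi\perp (g_*X)_p\ \text{ for all } g\in\Gamma,\ X\in\XX\}.$$

\begin{lemma}\label{flows}
Let $p\in M$.
\begin{enumerate}
\item Every $\xi\in V_p$ is vertical and is perpendicular to $[X,Y]_p$ for all $X,Y\in\XX$.
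\item Let $\xi\in V_p$ and $g\in\Gamma$. Define $\xi^g\in T_{g(p)}M$ by $\la\xi^g,dg(v)\ra=\la\xi,v\ra$ for all $v\in T_pM$. Then $\xi^g\in V_{g(p)}$.
\item If $V_p=0$, then the orbit $\Gamma p$ contains a neighborhood of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking $g=\mathrm{id}$ shows that $\xi$ is vertical. For the brackets, differentiate $\la\xi,((\phi^X_{-t})_*Y)_p\ra=0$ at $t=0$.

(2) For $h\in\Gamma$ and $X\in\XX$ we have $\la\xi^g,(h_*X)_{g(p)}\ra=\la\xi,((g^{-1}h)_*X)_p\ra=0$.

(3) Choose fields $Y_i=(g_i)_*X_i$, $1\le i\le n$, whose values at $p$ form a basis of $T_pM$. Their flows $g_i\circ\phi^{X_i}_t\circ g_i^{-1}$ belong to $\Gamma$. Hence the map
$$(t_1,\dots,t_n)\mapsto\phi^{Y_1}_{t_1}\circ\dots\circ\phi^{Y_n}_{t_n}(p)$$
takes values in $\Gamma p$. Its differential at $0$ is invertible, so the inverse function theorem applies.
\end{proof}

\section{The Pointwise Lemma}

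The operator $C$ in the next proof is the splitting tensor of $\nul$. The restriction on its eigenvalues is classical and is usually derived from a Riccati equation (see \cite{fer70} and \cite[Prop.~1]{cfg}). We obtain it from the Gauss map, in the spirit of the Jacobi field argument of \cite{do}.

\begin{lemma}\label{pointwise}
Assume that $M$ is complete, and let $\xi\in V_p$.
\begin{enumerate}
\item If $Q$ is the sphere, then $\xi=0$.
\item If $Q=\rr^m$, then $\la\nabla_vX,\xi\ra=0$ for all $v\in T_pM$ and $X\in\XX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\xi\ne0$. Normalize it and extend it to a unit vertical field near $p$, also denoted by $\xi$. For $u\in\hor_p$ let $Cu$ be the horizontal component of $-\nabla_u\xi$. Then
\begin{equation}\label{split}
\la Cu,X_p\ra=\la\nabla_uX,\xi\ra\qquad\text{for all }X\in\XX .
\end{equation}
Thus $\la CX,Y\ra-\la CY,X\ra=\la[X,Y],\xi\ra=0$ at $p$, by Lemma \ref{flows}\,(1). So $C$ is symmetric, and $\hor_p\neq0$ has a basis of eigenvectors.

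Let $Cu=\lambda u$ with $u\neq0$. Since $\xi$ is a unit vertical field, \eqref{gauss} gives
$$D_u\xi=\nabla_u\xi=-\lambda u+w,\qquad\text{with } w\in\nul_p,\ w\perp\xi .$$
For $t\in\rr$ and $q$ near $p$, put $F_t(q)=\exp_q(t\xi_q)$. By (N2) we have $f\circ F_t=af+b\xi$, where $(a,b)=(1,t)$ in the Euclidean space and $(a,b)=(\cos t,\sin t)$ in the sphere. Therefore
$$dF_t(u)=(a-\lambda b)\,u+b\,w .$$
The vector $w$ belongs to $\nul_{F_t(p)}$ by (N2); in the sphere we also use that it is perpendicular to $f(F_t(p))=af(p)+b\xi_p$. On the other hand, $G\circ F_t=G$ by (N3). Hence $dG(dF_t(u))=dG(u)\neq0$, and $dF_t(u)$ is not vertical. It follows that $a-\lambda b\neq0$ for every $t\in\rr$.

In the sphere this is impossible, since $\cos t-\lambda\sin t$ has a zero. This proves (1). In the Euclidean space it forces $\lambda=0$, so $C=0$. Then (2) follows from \eqref{split} if $v$ is horizontal, and from (N1) if $v$ is vertical.
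\end{proof}

\section{The Global Theorem}

As in \cite{vit}, a Euclidean submanifold is \emph{reducible} if its tangent bundle is the orthogonal sum of two nonzero autoparallel distributions invariant under the shape operators, and \emph{irreducible} otherwise.

The first step of the next proof uses the adjoint equation of control theory. Its conclusion is analogous to the parallelism of normal vectors to dual leaves found by Wilking \cite{wil} for Riemannian foliations in nonnegative curvature.

\begin{lemma}\label{constant}
Assume that $M$ is complete and $Q=\rr^m$. Then $V_p\subset\nul_q$ for all $p,q\in M$.
\end{lemma}

\begin{proof}
Fix $\xi\in V_p$.

\smallskip
\emph{Step 1: $\xi\in V_x$ for every $x\in\Gamma p$.}
Let $\phi_t$ be the flow of some $X\in\XX$ and let $c(t)=\phi_t(p)$. By Lemma \ref{flows}\,(2), the smooth field $\xi(t):=\xi^{\phi_t}$ along $c$ satisfies $\xi(t)\in V_{c(t)}$. Given $v\in T_pM$, put $J(t)=d\phi_t(v)$. Since $\nabla$ is torsion free, $\frac{\nabla}{dt}J=\nabla_JX$. The function $\la\xi(t),J(t)\ra$ is constant by the definition of $\xi(t)$. Hence
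$$\Big\la\frac{\nabla}{dt}\xi(t),J(t)\Big\ra=-\la\xi(t),\nabla_{J(t)}X\ra=0,$$
by Lemma \ref{pointwise}\,(2) at the point $c(t)$. As $v$ varies, $J(t)$ fills $T_{c(t)}M$, so $\xi(t)$ is parallel. It is also vertical, so by \eqref{gauss} it is constant in $\rr^m$. Thus $\xi=\xi(t)\in V_{\phi_t(p)}$ for all $t$. Every element of $\Gamma$ is a finite composition of such flows, and the claim follows by induction.

\smallskip
\emph{Step 2: every leaf meets the closure $K$ of $\Gamma p$ in $M$.}
Let $q\in M\setminus K$. By the Hopf--Rinow theorem there are a point $x\in K$ nearest to $q$ and a minimizing geodesic $\gamma$ from $x=\gamma(0)$ to $q$. The set $K$ is $\Gamma$-invariant, so it contains the curve $\phi^X_s(x)$, $s\in\rr$, for each $X\in\XX$. The first variation formula then gives $\gamma'(0)\perp X_x$. So $\gamma'(0)$ is vertical, and by (N2) the leaf through $q$ contains $x$.

\smallskip
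By Step 1 and the continuity of $\nul$, we have $\xi\in\nul_x$ for all $x\in K$. Since $\nul$ is constant along each leaf, Step 2 gives $\xi\in\nul_q$ for all $q\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{globalthm}]
We claim that $V_p=0$ for every $p\in M$. In the sphere this is Lemma \ref{pointwise}\,(1). In the Euclidean space, a nonzero $\xi\in V_p$ would define, by Lemma \ref{constant}, a constant vertical field on all of $M$. This field is parallel and is annihilated by the shape operators. So $\rr\xi$ and its orthogonal complement in $TM$, which contains $\hor\ne0$, are parallel and $A$-invariant. This contradicts irreducibility.

By Lemma \ref{flows}\,(3), all the orbits of $\Gamma$ are therefore open. Since $M$ is connected, there is only one.
\end{proof}

\begin{rem}\label{cylinder}
If the conclusion of Theorem \ref{globalthm} fails for a complete Euclidean submanifold with constant index of nullity, then it is globally a cylinder, whether or not it is simply connected. Indeed, the proof yields a unit vector $\xi$ lying in every $\nul_q$. The flow $\psi_t(q)=\exp_q(t\xi)$ satisfies $f\circ\psi_t=f+t\xi$. Let $M_0$ be the hypersurface $\{\la f,\xi\ra=0\}$ of $M$. Then $(q,t)\mapsto\psi_t(q)$ is a diffeomorphism $M_0\times\rr\to M$, and it turns $f$ into the product of $f|_{M_0}$ with a line. So the theorem also holds if irreducibility is only taken to mean that $f$ is not a product of immersions.
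\end{rem}

\begin{rem}\label{leaves}
Theorem \ref{globalthm} remains true if only the leaves of $\nul$ are assumed to be complete. Outside Step 2, we applied $\exp$ to vertical vectors only. So it suffices to show, for $Q=\rr^m$, that the union $\Omega$ of the leaves that meet $\Gamma p$ is all of $M$. For this we slide horizontal curves along the leaves, as in \cite{bh}.

Let $q\in\Omega$, let $X\in\XX$ with $X_q\neq0$, and put $c(t)=\phi^X_t(q)$. Choose $v(0)\in\nul_q$ with $\exp_qv(0)\in\Gamma p$. By parallel transport in the bundle $\nul$, extend it to a vertical field $v(t)$ along $c$ such that $\frac{\nabla}{dt}v$ is horizontal. The curve $\tilde c(t)=\exp_{c(t)}v(t)$ has velocity $c'+\frac{\nabla}{dt}v$. This velocity is perpendicular to $\nul_{c(t)}=\nul_{\tilde c(t)}$, and it is nonzero because $G\circ\tilde c=G\circ c$. A regular horizontal curve is locally an integral curve of an element of $\XX$: extend its velocity, project onto $\hor$ and cut off. Hence $\tilde c$ stays in $\Gamma p$, and $c$ stays in $\Omega$.

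Thus $\Omega$ is invariant under horizontal flows, and by definition it is invariant under vertical flows. The argument of Lemma \ref{flows}\,(3), applied to a basis made of horizontal and vertical fields, shows that $\Omega$ and its complement are both open. So $\Omega=M$.

By a theorem of Ferus \cite{fer71}, in any complete submanifold the leaves are complete on the open set where the index of nullity is minimal. Theorem \ref{globalthm} therefore holds on each connected component of that set which is itself irreducible and not totally geodesic. This gives the extension mentioned in the introduction of \cite{vit}.
\end{rem}

\begin{rem}
In the hyperbolic space, the computation of Lemma \ref{pointwise} has $(a,b)=(\cosh t,\sinh t)$ and only gives $|\lambda|\leq1$. The argument breaks down at this point, in agreement with the counterexample in \cite[\S4]{vit}.
\end{rem}

\end{document}
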